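# Doubly Robust Estimation of Logistic Structural Nested Mean Models with Time-Varying Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural nested mean models describe the effects of time-varying treatments in the presence of time-varying confounding. They admit doubly robust g-estimation under the identity and log links, but this method fails under the logit link. A doubly robust estimator of the odds ratio is known for a single treatment time. Its extension to logistic structural nested mean models with several treatment times has been an open problem. We show that the answer depends on the number of treatment levels. For three or more levels and under a rank condition, we construct an estimator that is consistent and asymptotically normal if, at each time, either an outcome model or a treatment model is correct. The treatment model concerns a new closed-form parametrization of the treatment mechanism, which is variation independent of the causal effects and of the outcome nuisance. The rank condition covers every identified unsaturated dose-response model, with arbitrary effect modification. For a binary treatment, we prove that no reparametrization of the propensity score gives double robustness within a baseline stratum once there are two treatment times. In particular, for effects that do not depend on history and in the absence of baseline covariates, a doubly robust estimating function exists if and only if the treatment has at least three levels.

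## 1 Introduction

Structural nested mean models (SNMMs) parametrize the effect of one last dose of treatment, given the observed history (Robins, 1994). For additive and multiplicative effects, g-estimation is consistent when either the propensity scores or the treatment-free outcome means are modeled correctly. With a binary outcome, however, these scales do not keep fitted risks between zero and one. Wang et al. (2023) addressed this for multiplicative effects by reparametrizing the likelihood. The logistic SNMM respects the range of the outcome automatically, but robust estimation for it is a long-standing difficulty (Robins, 2000; Vansteelandt and Joffe, 2014).

The obstacle is that a correct propensity score does not protect a logistic model against a wrong baseline risk (Robins and Rotnitzky, 2001). Methods for logistic structural models therefore use additional outcome models (Vansteelandt and Goetghebeur, 2003; Robins and Rotnitzky, 2004; Vansteelandt, 2010), or obtain approximate double robustness (Jiang et al., 2022). At a single time, exact double robustness is recovered by modeling the *retrospective* propensity score, the law of treatment among those without the event (Chen, 2007; Tchetgen Tchetgen et al., 2010; Tchetgen Tchetgen, 2013; Tan, 2019; Liu et al., 2021). Yu and Qian (2025) apply this estimating function to weighted outcomes in micro-randomized trials, where the later treatment probabilities are known.

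With several times and an unknown treatment mechanism, each time after the first has two tasks. One is to estimate its own odds ratio, which calls for the retrospective score. The other is to remove its effect from the outcome before the preceding time is analyzed, which calls for the ordinary score. Modeling both does not solve the problem. Together with the odds ratios, the two scores generically determine the baseline risk, so they amount to another outcome model.

We resolve this conflict by a parametrization that spends one coordinate of the treatment mechanism on the second task and the remaining coordinates on the first. For $K$ treatment times, the resulting estimator is valid under $2^K$ patterns of correct specification, and its bias is a sum of products of nuisance errors. To our knowledge, it is the first doubly robust estimator for a logistic SNMM with $K\ge2$ whose two nuisances are variation independent. A binary treatment has only one coordinate to spend, and we prove that this obstruction is real.

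Section 2 defines the model and the problem. Section 3 gives the estimator, and Section 4 treats binary treatments. Section 5 contains a numerical illustration and Section 6 a discussion. Proofs are in the Supplementary Material.

## 2 Logistic Structural Nested Mean Models

### 2.1 Data Structure

We observe $n$ independent copies of $O=(L_1,A_1,\dots,L_K,A_K,Y)$. Here $L_k$ is a covariate, $A_k\in\mathcal A=\{0,\dots,J\}$ is a treatment with reference level $0$, and $Y\in\{0,1\}$. An overbar denotes a sequence up to a given time, and the history is $H_k=(\bar L_k,\bar A_{k-1})$. The propensity score is $\pi_k(a\mid h)=P(A_k=a\mid H_k=h)$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L_2(P)$ norm, and $\mathbb P_n$ for the sample average. A star marks a true value when it must be distinguished from a working value. We often suppress the argument $h$.

### 2.2 Causal Assumptions and Identification

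Let $Y(\bar a_K)$ be the potential outcome under the treatment sequence $\bar a_K$.

**Assumption 1.** (i) $Y=Y(\bar A_K)$. (ii) All $\pi_k(a\mid h)$ are positive. (iii) $Y(\bar a_K)$ is independent of $A_k$ given $\bar L_k$ and $\bar A_{k-1}=\bar a_{k-1}$.

Define
$$Q_k(h,a)=E\{Y(\bar A_{k-1},a,0,\dots,0)\mid H_k=h\},\qquad V_k(h)=Q_k(h,0).$$
Under Assumption 1, the g-formula (Robins, 1986) identifies these risks by
$$Q_K=E(Y\mid H_K,A_K),\qquad Q_{k-1}=E\{V_k(H_k)\mid H_{k-1},A_{k-1}\}.\tag{1}$$
We assume $0<Q_K<1$. The logistic SNMM is
$$\operatorname{logit}Q_k(h,a)-\operatorname{logit}V_k(h)=\gamma_k(h,a):=f_k(h,a)^T\beta_k,\tag{2}$$
where $f_k$ is known and $f_k(h,0)=0$. The estimand is $\beta=(\beta_1,\dots,\beta_K)$. We assume that it is identified: for each $k$ and $u\neq0$, with positive probability $f_k(H_k,a)^Tu\ne0$ for some $a$.

### 2.3 Nuisance Parameters and Double Robustness

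Let $p_k$ be the density of $L_k$ given $(H_{k-1},A_{k-1})$. For $k\ge2$, put
$$g_k^1=p_kV_k/Q_{k-1},\qquad g_k^0=p_k(1-V_k)/(1-Q_{k-1}).$$
These are the covariate densities among those who would, and would not, have the event if untreated from time $k$ on. The *outcome nuisance* is $\omega=(p_1,V_1,g_2^0,g_2^1,\dots,g_K^0,g_K^1)$. Its range consists of all densities $p_1$, all functions $V_1$ into $(0,1)$, and all pairs of conditional densities with a common support.

**Definition 1 (Treatment parametrization).** A treatment parametrization gives, for each $k$ and $h$, a bijection between positive probability vectors $\pi_k(\cdot\mid h)$ and values $\kappa_k(h)$ in a set $\mathcal K_{k,h}$. The bijection may depend on $\beta_k$ and $V_k(h)$, but $\mathcal K_{k,h}$ may not. For fixed $\kappa_k(h)$ and $\beta_k$, the vector $\pi_k(\cdot\mid h)$ is continuously differentiable in $V_k(h)$.

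The ordinary and the retrospective propensity scores are both examples. The definition ensures that specifying $\kappa$ places no restriction on the outcome risks.

**Definition 2 (Double robustness).** An estimating function $U(O;\beta,\omega,\kappa)$, differentiable in $\beta$ and of the same dimension, is doubly robust if the following hold at every law in the model. Its mean at the true $\beta$ is zero whenever $\omega$ or $\kappa$ is correct, and $E(\partial_\beta U)$ is nonsingular when both are correct.

The problem is whether some treatment parametrization admits such a function when $K\ge2$.

## 3 A Doubly Robust Estimator for Three or More Treatment Levels

### 3.1 Parametrization of the Treatment Mechanism

Define the *tilted propensity score*
$$\tau_k(a\mid h)=\pi_k(a\mid h)\frac{1-Q_k(h,a)}{1-V_k(h)}.$$
Model (2) gives
$$\pi_k(1-Q_k)=\tau_k(1-V_k),\qquad \pi_kQ_ke^{-\gamma_k}=\tau_kV_k.\tag{3}$$
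The $J+1$ entries of $\tau_k$ need not sum to one, and generically they determine $V_k$. We therefore model only $J$ functions of them.

For $k\ge2$, choose a *pivot level* $b_k(h)\in\mathcal A$ and let $\mathcal A_k(h)=\mathcal A\setminus\{b_k(h)\}$. Let $\mathcal A_1(h)=\mathcal A$. Put
$$t_k=\sum_{a\in\mathcal A_k}\tau_k(a),\qquad m_k(a)=\tau_k(a)/t_k\quad(a\in\mathcal A_k).$$
Thus $m_k$ is the law of $A_k$ given $H_k$, $A_k\in\mathcal A_k$ and $Y(\bar A_k,0,\dots,0)=0$. For $k\ge2$, let $s_k=\tau_k(b_k)$ and define $q_k(h)\in(0,1)$ by
$$\frac{s_k}{q_k}-\frac{t_k}{1-q_k}=\frac{1}{1+e^{\gamma_k(h,b_k)}}.\tag{4}$$
The left side decreases strictly from $+\infty$ to $-\infty$ in $q_k$, so the solution exists and is unique. Set $\kappa_1=m_1$ and $\kappa_k=(m_k,q_k)$ for $k\ge2$.

**Theorem 1.** *The functions $\kappa_k$ form a treatment parametrization. The map from laws satisfying (2) to $(\beta,\omega,\kappa)$ is a bijection onto the product of the three ranges, and its inverse has a closed form. Here $\beta$ is unrestricted, $m_k(\cdot\mid h)$ is any positive probability vector on $\mathcal A_k(h)$, and $q_k(h)$ is any number in $(0,1)$.*

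The proof is in Section A. Likelihood parametrizations of structural nested models go back to Robins et al. (2000). The part needed here for robustness is $\kappa$.

We will estimate $\beta_k$ from contrasts within $\mathcal A_k$, which requires the following condition.

**Assumption 2 (Rank condition).** For each $k$ and $u\ne0$, with positive probability $a\mapsto f_k(H_k,a)^Tu$ is not constant on $\mathcal A_k(H_k)$.

**Proposition 1.** *Assumption 2 always holds at $k=1$. At $k\ge2$, the pivot can be chosen so that it holds in either of the following cases.*

*(i) The model is unsaturated in treatment, meaning that $f_k(h,1),\dots,f_k(h,J)$ are linearly dependent for every $h$.*

*(ii) $J\ge2$ and $f_k(h,a)$ does not depend on $h$.*

For example, (i) covers $\gamma_k(h,a)=a\,x_k(h)^T\beta_k$ with $J\ge2$ and any vector of effect modifiers $x_k$. There one can take $b_k\equiv0$.

### 3.2 Estimating Function and Asymptotic Properties

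Let $\eta=(V_k,\kappa_k)_{k\le K}$ now denote working functions. Set $Z_K=Y$. Going backward in time, define
$$R_k=(1-V_k)e^{-\gamma_k(H_k,A_k)}Z_k-V_k(1-Z_k),$$
$$U_k=D_kR_k,\qquad D_k=1(A_k\in\mathcal A_k)\Big\{f_k(H_k,A_k)-\sum_{a\in\mathcal A_k}m_k(a)f_k(H_k,a)\Big\},\tag{5}$$
and, for $k\ge2$,
$$Z_{k-1}=V_k+W_kR_k,\qquad W_k=\{1+e^{\gamma_k(H_k,b_k)}\}\Big\{\frac{1(A_k=b_k)}{q_k}-\frac{1(A_k\ne b_k)}{1-q_k}\Big\}.\tag{6}$$
Write $U(\beta,\eta)=(U_1^T,\dots,U_K^T)^T$.

Up to a factor depending on history, $R_K$ is the residual of Tchetgen Tchetgen (2013) and Tan (2019). Yu and Qian (2025) use it with a weighted outcome in place of $Y$. Equation (6) reuses this residual to remove the effect of $A_k$.

**Assumption 3 (Boundedness).** The functions $f_k$ are bounded, and $\beta^\star$ is interior to a compact set $\Theta=\prod_k\Theta_k$. For some $\epsilon>0$, all $\pi_k^\star\ge\epsilon$, and all true and working $V_k$ and $q_k$ take values in $[\epsilon,1-\epsilon]$.

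**Theorem 2.** *Under model (2) and Assumption 3, there is a constant $C$, not depending on $\eta$, such that*
$$|E\,U_k(\beta^\star,\eta)|\le C\Big\{\|V_k-V_k^\star\|\,\|m_k-m_k^\star\|+\sum_{j>k}\|V_j-V_j^\star\|\,\|q_j-q_j^\star\|\Big\}.\tag{7}$$
*In particular, $E\,U(\beta^\star,\eta)=0$ if*
$$\text{for each }k,\quad V_k=V_k^\star\ \text{ or }\ \kappa_k=\kappa_k^\star.\tag{8}$$
*If (8) and Assumption 2 hold and every $m_k=m_k^\star$, then $\beta^\star$ is the only zero of $E\,U(\cdot,\eta)$, and $E\{\partial_\beta U(\beta^\star,\eta)\}$ is nonsingular.*

Property (8) is the analogue of sequential double robustness for the g-formula (Luedtke et al., 2017; Rotnitzky et al., 2017). To use it, we must be able to fit each nuisance without a correct model for the other. Consider the residuals
$$\begin{aligned}
e_k^V&=1(A_k=0)(Z_k-V_k),\\
e_{k,a}^m&=(1-Z_k)\,1(A_k\in\mathcal A_k)\{1(A_k=a)-m_k(a)\},\qquad a\in\mathcal A_k,\\
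e_k^q&=W_k\{1-Z_k+e^{-\gamma_k(H_k,A_k)}Z_k\}-1.
\end{aligned}\tag{9}$$
The first does not involve $\kappa_k$, and the other two do not involve $V_k$. A parametric working model is fitted by making its residual empirically orthogonal to fixed bounded functions of $H_k$, with one equation per parameter.

**Algorithm 1.** Set $Z_K=Y$. For $k=K,\dots,1$:

- **Step 1.** Fit $V_k$ using $e_k^V$, and fit $m_k$ using $e_k^m$.
- **Step 2.** Solve $\mathbb P_nU_k=0$ for $\hat\beta_k$.
- **Step 3.** If $k\ge2$, fit $q_k$ using $e_k^q$ at $\hat\beta_k$, and compute $Z_{k-1}$ from (6).

**Theorem 3.** *Suppose model (2), Assumption 3 and the regularity conditions in Section C hold. Suppose that, at each $k$, the model for $V_k$ or the model for $\kappa_k$ is correctly specified. Then the estimator in Algorithm 1 is consistent, and $\sqrt n(\hat\beta-\beta^\star)$ is asymptotically normal with mean zero. The sandwich estimator for the stacked equations consistently estimates its variance.*

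For nonparametric fits we use cross-fitting (Chernozhukov et al., 2018). Split the sample into a fixed number of folds of nearly equal size. Evaluate each observation at nuisance functions $\hat\eta$ fitted outside its fold, and let $\hat\beta^{\rm cf}$ minimize $|\mathbb P_nU(\beta,\hat\eta)|$ over $\Theta$.

**Theorem 4.** *Suppose model (2) and Assumptions 2 and 3 hold, and that all nuisance fits are consistent in $L_2$. Then $\hat\beta^{\rm cf}$ is consistent. If also*
$$\|\hat V_k-V_k^\star\|\,\|\hat\kappa_k-\kappa_k^\star\|=o_p(n^{-1/2})\quad\text{for every }k,\tag{10}$$
*then*
$$\sqrt n(\hat\beta^{\rm cf}-\beta^\star)\xrightarrow{d}N(0,G^{-1}\Sigma G^{-T}),$$
*where $G=E(\partial_\beta U)$ and $\Sigma=E(UU^T)$ are evaluated at $(\beta^\star,\eta^\star)$. Their cross-fitted sample analogues are consistent.*

**Remark 1.** When $b_k\equiv0$, a simpler version is available. Replace (4) by $q_k=\pi_k(0\mid h)$ and use $W_k=1(A_k=0)/q_k$. The treatment model is then a hurdle model: an ordinary model for whether any treatment is given, and a retrospective model for the dose among the treated. Theorems 1–4 hold for this version, with the changes noted in Sections A and B.

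**Remark 2.** At $\beta=0$ we have $\tau_k=\pi_k$. In a sequentially randomized trial, $\kappa$ is therefore known under the null, and $U(0,\eta)$ has mean zero for any working $V_k$. Away from the null, randomization does not determine $\kappa$. Our results thus do not contradict the known impossibility results for the ordinary propensity score.

## 4 Impossibility for Binary Treatments

When $J=1$, the set $\mathcal A_k$ is a singleton for $k\ge2$, so Assumption 2 fails. The next result shows that no other choice of $\kappa$ helps. It allows $U$ to depend on all of $\omega$, including the covariate laws.

**Theorem 5.** *Let $J=1$, $K\ge2$ and $\gamma_k(h,a)=\beta_ka$. Suppose there is no baseline covariate, and that $L_2,\dots,L_K$ take values in finite sets with at least two elements. Then no treatment parametrization admits a doubly robust estimating function. Specifically, if $U$ has the mean-zero property of Definition 2, then $E(\partial_\beta U)$ is singular at every strictly positive law with $\beta_2\ne0$.*

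**Corollary 1.** *Let $K\ge2$, let the covariates be as in Theorem 5, and suppose the $f_k$ do not depend on history. A doubly robust estimating function exists, for some treatment parametrization, if and only if the treatment has at least three levels.*

With a continuous covariate, the obstruction extends from estimating functions to all estimators. Let $\mathcal M(\omega,\kappa)$ be the set of laws satisfying (2) whose outcome nuisance is $\omega$ or whose treatment nuisance is $\kappa$.

**Theorem 6.** *Let $J=1$, $K=2$, $\gamma_k(h,a)=\beta_ka$ and $L_2\in[0,1]$. Take any treatment parametrization whose bijections depend on $h$ only through $V_k(h)$, and any constant functions $\kappa_1,\kappa_2$. There exist $\omega$ and $c>0$ such that, for every $n$ and every estimator $\hat\beta$,*
$$\sup_{P\in\mathcal M(\omega,\kappa)}P^n\{|\hat\beta-\beta(P)|\ge c\}\ge\tfrac12.$$

**Remark 3.** Theorem 5 concerns a single baseline stratum, and this restriction cannot be dropped. Suppose $\beta$ is shared by $K$ baseline strata. In stratum $k$, use $\mathcal A_k=\mathcal A$ at time $k$, use pivots at later times, and compute only $U_k$. The proofs of Theorems 1 and 2 apply within each stratum and give a doubly robust function for a binary treatment. This construction models different features of the treatment mechanism in different strata.

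## 5 Numerical Illustration

Fix one history at the last time. Let $J=2$, $\gamma(a)=a\log2$ and $b=0$, and suppose $q=1/2$ and $m=(1/2,1/2)$. Then $W=4$ for $A=0$ and $W=-4$ otherwise. Theorem 1 gives a valid treatment mechanism for every baseline risk. Two examples follow.

| $V$ | $Q(0),Q(1),Q(2)$ | $\pi(0),\pi(1),\pi(2)$ |
|---|---|---|
| $1/2$ | $1/2,\ 2/3,\ 4/5$ | $1/2,\ 3/16,\ 5/16$ |
| $1/5$ | $1/5,\ 1/3,\ 1/2$ | $9/16,\ 3/16,\ 1/4$ |

Suppose the second row is true and the analyst uses $V=1/2$. The three values of $\pi(a)E(R\mid A=a)$ are $-27/160$, $-3/64$ and $-3/64$. Since $D$ takes the values $0$, $-1/2$ and $1/2$, we get $E(DR)=0$. Moreover,
$$E(V+WR)=\tfrac12+4\big(-\tfrac{27}{160}+\tfrac{6}{64}\big)=\tfrac15.$$
So the odds ratio equation is unbiased, and the true baseline risk is passed to the preceding time, although the working risk is wrong.

## 6 Discussion

Logistic SNMMs admit doubly robust g-estimation once the treatment mechanism is parametrized suitably. Of its $J$ free coordinates at each history, one removes the current treatment effect and $J-1$ estimate it. This count explains the boundary between two and three treatment levels.

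We have not optimized the estimator's variance. The weights in (6) multiply across times, so the variance may grow quickly with $K$. The choice of pivots and of history-dependent weights for $U_k$ deserves study, as does finite-sample performance. Continuous doses without an atom are not covered by our results.

# Supplementary Material

## A Proofs of Theorem 1 and Proposition 1

**Proof of Theorem 1.** Fix $k,h,\beta_k$ and $V=V_k(h)$, and drop the index $k$. Put $d_a=1-V+Ve^{\gamma(a)}$. By (3), $\pi(a)=\tau(a)d_a$. Positive probability vectors $\pi$ therefore correspond bijectively to positive vectors $\tau$ with $\sum_a\tau(a)d_a=1$.

For $k=1$, each $m$ corresponds to exactly one such vector, and $\pi(a)=m(a)d_a/\sum_{a'}m(a')d_{a'}$.

For $k\ge2$, fix $(m,q)$. Put $c=1/(1+e^{\gamma(b)})$ and $\bar d=\sum_{a\ne b}m(a)d_a$. Equation (4) and the constraint $sd_b+t\bar d=1$ are linear in $(s,t)$. Their unique solution is
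$$t=\frac{(1-q)(1-qcd_b)}{(1-q)\bar d+qd_b},\qquad s=qc+\frac{qt}{1-q}.$$
Since $d_b<1+e^{\gamma(b)}$, we have $qcd_b<1$, so $s$ and $t$ are positive. Hence
$$\pi(b)=sd_b,\qquad\pi(a)=t\,m(a)d_a\quad(a\ne b)$$
is the unique positive probability vector with coordinates $(m,q)$. It is smooth in $V$. For the version in Remark 1, $d_0=1$ and the solution is $s=q$, $t=(1-q)/\bar d$.

Now take any $(\beta,\omega,\kappa)$. Starting from $V_1$, define recursively
$$Q_k=\operatorname{expit}(\operatorname{logit}V_k+\gamma_k),\qquad p_{k+1}=Q_kg_{k+1}^1+(1-Q_k)g_{k+1}^0,\qquad V_{k+1}=\frac{Q_kg_{k+1}^1}{p_{k+1}}.\tag{11}$$
Each $p_{k+1}$ is a density, $0<V_{k+1}<1$ on its support, and $\int V_{k+1}p_{k+1}=Q_k$. Obtain $\pi_k$ as above, and set $P(Y=1\mid H_K,A_K)=Q_K$. The resulting law satisfies (1) and (2), and its parameters are $(\beta,\omega,\kappa)$. Conversely, any law with these parameters satisfies (11), so it is this law. ∎

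**Proof of Proposition 1.** Since $f_k(h,0)=0$, a function $a\mapsto f_k(h,a)^Tu$ that is constant on $\mathcal A$ vanishes. Identification of $\beta$ then gives the claim for $k=1$. For $k\ge2$, it suffices to show that constancy on $\mathcal A_k(H_k)$ almost surely implies constancy on $\mathcal A$.

In case (i), take a nontrivial relation $\sum_{a\ge1}c_af_k(h,a)=0$ and put $c_0=-\sum_{a\ge1}c_a$. For any $b$ with $c_b\ne0$, the vector $f_k(h,b)$ is an affine combination of the other $f_k(h,a)$. Let $b_k(h)$ be the smallest level with this affine-combination property. Constancy off the pivot then implies constancy on $\mathcal A$.

In case (ii), take $b_k(H_k)=A_{k-1}$. By positivity, each level is the pivot with positive probability. Any two levels avoid some third level, so $f_k(\cdot)^Tu$ takes the same value at both. ∎

## B Proof of Theorem 2

### B.1 Setup and Lemma

Evaluate all quantities at $\beta^\star$ and the working $\eta$. Put
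$$C_k=(1-V_k)e^{-\gamma_k}+V_k,\qquad B_k=E(Z_k\mid H_k,A_k)-Q_k^\star.$$
Then $R_k=C_kZ_k-V_k$ and $B_K=0$.

**Lemma 1.** *For every bounded function $\phi(H_k,A_k)$,*
$$E(\phi R_k\mid H_k)=(V_k^\star-V_k)\sum_a\tau_k^\star(a)\phi(H_k,a)+E(\phi C_kB_k\mid H_k).$$

*Proof.* Condition on $(H_k,A_k)$ and replace $Z_k$ by $Q_k^\star+B_k$. By (3),
$$\pi_k^\star\{(1-V_k)e^{-\gamma_k}Q_k^\star-V_k(1-Q_k^\star)\}=\tau_k^\star\{(1-V_k)V_k^\star-V_k(1-V_k^\star)\}=\tau_k^\star(V_k^\star-V_k).$$
Multiply by $\phi$ and sum over $a$. ∎

### B.2 The Bias

For $k\ge2$, let $\bar w_k=\sum_a\tau_k^\star(a)W_k(H_k,a)$. By (4), $\bar w_k=1$ when $q_k=q_k^\star$. Subtracting gives
$$\bar w_k-1=\{1+e^{\gamma_k(b_k)}\}(q_k^\star-q_k)\Big\{\frac{s_k^\star}{q_kq_k^\star}+\frac{t_k^\star}{(1-q_k)(1-q_k^\star)}\Big\}.\tag{12}$$
For the version in Remark 1, $\bar w_k-1=(q_k^\star-q_k)/q_k$.

Lemma 1 with $\phi=W_k$ gives
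$$E(Z_{k-1}\mid H_k)-V_k^\star=(V_k^\star-V_k)(\bar w_k-1)+E(W_kC_kB_k\mid H_k).$$
By (1),
$$B_{k-1}=E\{(V_k^\star-V_k)(\bar w_k-1)+W_kC_kB_k\mid H_{k-1},A_{k-1}\}.\tag{13}$$
Lemma 1 with $\phi=D_k$ gives
$$E\,U_k=E\Big[(V_k^\star-V_k)\,t_k^\star\sum_{a\in\mathcal A_k}\{m_k^\star(a)-m_k(a)\}f_k(H_k,a)\Big]+E(D_kC_kB_k).\tag{14}$$

Under Assumption 3, $\tau_k^\star$, $W_k$, $C_k$ and $D_k$ are uniformly bounded. Equations (12) and (13) and the Cauchy–Schwarz inequality yield
$$E|B_{k-1}|\le C\|V_k-V_k^\star\|\,\|q_k-q_k^\star\|+C\,E|B_k|.$$
Iterating from $B_K=0$ and substituting in (14) proves (7).

### B.3 Uniqueness and Nonsingularity

The function $U_k$ depends only on $\beta_k,\dots,\beta_K$, and $Z_k$ depends only on $\beta_{k+1},\dots,\beta_K$. Suppose the latter are at their true values. Under (8), equation (13) gives $B_k=0$.

Put $\delta=\beta_k-\beta_k^\star$. By (3),
$$E\,U_k=E\sum_{a\in\mathcal A_k}\tau_k^\star(a)D_k(a)\big\{(1-V_k)V_k^\star e^{-f_k(a)^T\delta}-V_k(1-V_k^\star)\big\}.$$
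When $m_k=m_k^\star$, we have $\sum_a\tau_k^\star(a)D_k(a)=0$. Therefore
$$E\,U_k=E\big\{t_k^\star(1-V_k)V_k^\star\operatorname{Cov}_{m_k^\star}(f_k,e^{-f_k^T\delta})\big\},$$
where the covariance is over $a\sim m_k^\star(\cdot\mid H_k)$.

For any bounded random variable $X$, $\operatorname{Cov}(X,e^{-X})\le0$, with equality only when $X$ is constant. Assumption 2 thus gives $\delta^TE\,U_k<0$ for $\delta\ne0$. Backward induction on $k$ proves uniqueness.

The matrix $E(\partial_\beta U)$ is block triangular. Its diagonal blocks are
$$-E\{t_k^\star(1-V_k)V_k^\star\operatorname{Var}_{m_k^\star}(f_k)\},$$
and these are negative definite by Assumption 2. ∎

## C Proof of Theorem 3

### C.1 Regularity Conditions

Let $\xi$ collect $\beta$ and the working-model parameters. Let $\Psi(O;\xi)$ stack the equations in the order in which Algorithm 1 solves them. We assume the following.

1. Each block of $\xi$ ranges over a compact convex set. The working models are twice continuously differentiable in their parameters, with uniformly bounded derivatives.
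2. With the preceding blocks at their population solutions, each block of $E\Psi=0$ has a unique solution. This solution is interior, and the derivative of that block in its own parameter is nonsingular there.

The proof of Theorem 2 verifies uniqueness and nonsingularity for the $\beta_k$ block whenever Assumption 2 holds and the model for $m_k$ is correct. If a sample equation has no root, we use a minimizer of its norm.

### C.2 Consistency and Asymptotic Normality

Let $\xi'$ be the population solution. We show by backward induction that $B_k=0$ and $\beta_k'=\beta_k^\star$, starting from $B_K=0$.

Suppose $B_k=0$ and the later effect parameters are true. By (3), with $e_k^q$ evaluated at $\beta_k^\star$,
$$\begin{aligned}
E(e_k^V\mid H_k)&=\pi_k^\star(0)(V_k^\star-V_k),\\
E(e_{k,a}^m\mid H_k)&=(1-V_k^\star)t_k^\star\{m_k^\star(a)-m_k(a)\},\\
E(e_k^q\mid H_k)&=\bar w_k-1.
\end{aligned}$$
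The first two identities and condition 2 show that a correctly specified model for $V_k$ or $m_k$ has the truth as its population solution. By (14), $\beta_k^\star$ then solves Step 2, so $\beta_k'=\beta_k^\star$.

If the model for $\kappa_k$ is correct, the third identity gives $q_k'=q_k^\star$. Otherwise $V_k'=V_k^\star$. In both cases (13) gives $B_{k-1}=0$, which completes the induction.

The function $\Psi$ and its first two derivatives are bounded. Hence $\mathbb P_n\Psi$ and $\mathbb P_n\partial_\xi\Psi$ converge uniformly to their means. Applying compactness and condition 2 block by block gives $\hat\xi\to\xi'$ in probability.

With probability tending to one, each block of $\hat\xi$ is an interior minimizer with nonsingular derivative, and hence is a root. The matrix $E\,\partial_\xi\Psi(\xi')$ is block triangular and nonsingular. A Taylor expansion gives
$$\sqrt n(\hat\xi-\xi')=-\{E\,\partial_\xi\Psi(\xi')\}^{-1}\sqrt n\,\mathbb P_n\Psi(\xi')+o_p(1).$$
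The central limit theorem gives asymptotic normality. Uniform convergence of $\mathbb P_n\partial_\xi\Psi$ and $\mathbb P_n\Psi\Psi^T$ gives consistency of the sandwich estimator. ∎

## D Proof of Theorem 4

By Assumption 3, $U$ and its first two $\beta$-derivatives are bounded. For $F$ equal to $U$, $\partial_\beta U$ or $UU^T$,
$$\sup_{\beta\in\Theta}|F(\beta,\hat\eta)-F(\beta,\eta^\star)|\le C\sum_k|\hat\eta_k(H_k)-\eta_k^\star(H_k)|.\tag{15}$$
Condition on the observations outside one fold. The average of the right side over that fold has conditional mean $o_p(1)$, and so is $o_p(1)$. Together with the uniform law of large numbers at $\eta^\star$, this gives
$$\sup_{\beta\in\Theta}|\mathbb P_nF(\beta,\hat\eta)-E\,F(\beta,\eta^\star)|=o_p(1).$$
Theorem 2 and compactness imply that $\hat\beta^{\rm cf}$ is consistent, and hence so are the sample analogues of $G$ and $\Sigma$. As in Section C, $\hat\beta^{\rm cf}$ is a root with probability tending to one.

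By (15), the conditional variance of $U(\beta^\star,\hat\eta)-U(\beta^\star,\eta^\star)$ is $o_p(1)$. By (7) and (10), its conditional mean is $o_p(n^{-1/2})$. Chebyshev's inequality in each fold gives
$$\mathbb P_nU(\beta^\star,\hat\eta)=\mathbb P_nU(\beta^\star,\eta^\star)+o_p(n^{-1/2}).$$
A Taylor expansion in $\beta$ now yields
$$\sqrt n(\hat\beta^{\rm cf}-\beta^\star)=-G^{-1}\sqrt n\,\mathbb P_nU(\beta^\star,\eta^\star)+o_p(1),$$
and the result follows. ∎

## E Proofs of Theorem 5 and Corollary 1

### E.1 Setup and Lemma

Fix a strictly positive law $P_0$ with parameters $(\beta,\omega,\kappa)$ and $\beta_2\ne0$. Write $U=U(O;\beta,\omega,\kappa)\in\mathbb R^K$.

At each history, the fixed $(\beta,\kappa)$ prescribes the treatment probabilities as functions of $v=V_k(h)$. We call these functions the *treatment curves*. Let $\mathcal M_\kappa$ be the set of strictly positive laws with parameter $\beta$ that follow these curves. Then $U$ has mean zero throughout $\mathcal M_\kappa$.

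A *continuation* at $(h_k,a_k)$ is a strictly positive conditional law of the later variables that obeys (2) and the treatment curves at all later times. Its *value* is $Q_k(h_k,a_k)$, computed by (1).

**Lemma 2.** *There are vectors $\alpha_k(h,a)$ and $\lambda_k(h,a)$ such that every continuation at $(h,a)$ with value $Q$ satisfies*
$$E(U\mid H_k=h,A_k=a)=\alpha_k(h,a)+\lambda_k(h,a)Q.$$
*For $k<K$, it also satisfies*
$$E(U\mid H_k=h,A_k=a,L_{k+1}=l)=\alpha_k(h,a)+\lambda_k(h,a)V_{k+1}(h,a,l).$$

*Proof.* Every $Q\in(0,1)$ is the value at $(h,a)$ of some law in $\mathcal M_\kappa$. To see this, set $V_{j+1}\equiv Q_j$ for all $j$. Then $\operatorname{logit}Q_k=\operatorname{logit}V_1+\sum_{j\le k}\beta_ja_j$, and $V_1$ is free.

Replace the continuation of this law at $(h,a)$ by any other with the same value. No risk or treatment probability up to time $k$ changes, so the new law also lies in $\mathcal M_\kappa$. Both laws give $U$ mean zero, and $(h,a)$ has positive probability. Hence the conditional mean of $U$ is a function $F(Q)$ of the value alone. For $k=K$, $F$ is affine because $Y$ is binary.

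Let $k<K$. By the same argument at time $k+1$, the conditional mean given $(h,a,l)$ is a function $\Phi(l,v)$ of $v=V_{k+1}(h,a,l)$. Thus
$$F\Big(\sum_lp_lv_l\Big)=\sum_lp_l\Phi(l,v_l)$$
for every positive probability vector $p$ and all $v_l\in(0,1)$. Taking every $v_l=v$ and varying $p$ gives $\Phi(l,v)=F(v)$. Since $l$ has at least two values, $F$ preserves all convex combinations of two points, and so is affine. ∎

### E.2 Singularity of the Derivative

Let $M(\tilde\beta,\pi)$ be the mean of the fixed function $U$ under the law with effect parameter $\tilde\beta$, outcome nuisance $\omega$ and treatment probabilities $\pi$. By (11), $M$ is smooth.

Let $\Gamma=\partial_{\tilde\beta}M$ at $P_0$. Differentiating the mean-zero identity for correct $\omega$ gives $\Gamma=-E(\partial_\beta U)$. That identity also gives $M(\beta,\pi)=0$ for every $\pi$. Therefore $\Gamma$ is unchanged if $\pi$ is allowed to move differentiably with $\tilde\beta$.

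To compute its $k$th column, vary $\tilde\beta_k$. Hold $\pi_1,\dots,\pi_k$ fixed, and let the later treatment probabilities follow their curves. The law of $(H_k,A_k)$ does not change, so Lemma 2 gives
$$\Gamma_k=\sum_hP_0(H_k=h,A_k=1)\,Q_k(h,1)\{1-Q_k(h,1)\}\,\lambda_k(h,1).\tag{16}$$

Fix a history $h$ at time $k\in\{1,2\}$, and let $v_0$ be its baseline risk under $P_0$. Write $\pi_a(v)$ for its treatment curve, and put
$$\theta_a=e^{\beta_ka},\qquad d_a(v)=1-v+\theta_av,\qquad Q_a(v)=\theta_av/d_a(v).$$
Since $M(\beta,\pi)=0$ for all $\pi$, varying the treatment probability at $h$ alone shows that $\alpha_k(h,a)+\lambda_k(h,a)Q_a(v_0)$ does not depend on $a$.

When the baseline risk at $h$ is $v$, the conditional mean of $U$ given $h$ is
$$\sum_a\pi_a(v)\{\alpha_k(h,a)+\lambda_k(h,a)Q_a(v)\}.$$
At time 1 this is zero for all $v$, because there is no baseline covariate. At time 2, with $h=(a_1,l)$, Lemma 2 shows that it equals $\alpha_1(a_1)+\lambda_1(a_1)v$.

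Subtract the value at $v_0$, and use
$$Q_a(v)-Q_a(v_0)=\frac{\theta_a(v-v_0)}{d_a(v)d_a(v_0)}.$$
Put $\tau_a(v)=\pi_a(v)/d_a(v)$ and $\mu_a=\theta_a\lambda_k(h,a)/d_a(v_0)$. For $v\ne v_0$ we obtain
$$\tau_0(v)\mu_0+\tau_1(v)\mu_1=\begin{cases}0,&k=1,\\ \lambda_1(a_1),&k=2.\end{cases}\tag{17}$$

The first case shows that $\lambda_1(0)$ is a strictly negative multiple of $\lambda_1(1)$. If $\lambda_1(1)=0$, then $\Gamma_1=0$ by (16), and $\Gamma$ is singular. We may therefore assume that both vectors are nonzero.

At time 2, choose distinct $v',v''\ne v_0$. The treatment probabilities sum to one, so
$$\tau_0(v)+\tau_1(v)\{1+(e^{\beta_2}-1)v\}=1.$$
Since $\beta_2\ne0$ and $\tau_1>0$, the vector $\tau(v)$ determines $v$. Hence $\tau(v')\ne\tau(v'')$. These two vectors are not proportional either, because (17) assigns the same nonzero right side to both.

The two instances of (17) thus form an invertible linear system. Solving it shows that $\mu_1$ is a scalar multiple of $\lambda_1(a_1)$, and hence of $\lambda_1(1)$. This holds at every history at time 2. By (16), $\Gamma_1$ and $\Gamma_2$ are both multiples of $\lambda_1(1)$, so $\Gamma$ is singular. ∎

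**Proof of Corollary 1.** For $J=1$, an identified effect that does not depend on history is $\beta_ka$ up to scale, and Theorem 5 applies.

For $J\ge2$, use Proposition 1(ii) and Theorems 1 and 2, with the working $V_k$ computed from $(\beta,\omega)$ by (11). On a finite sample space, Assumption 3 holds at each law and each working value. The dependence of $V_k$ on $\beta$ does not change the expected derivative at the truth, because $E\,U(\beta^\star,\eta)=0$ for all $V_k$ when $\kappa$ is correct. ∎

## F Proof of Theorem 6

We randomize the nuisance over fine covariate strata, as in Robins and Ritov (1997). Take $L_1$ to be constant.

Fix $\beta_2\ne0$ and distinct $v',v''\in(0,1)$, and put $v^\circ=(v'+v'')/2$. Let $T(v)$ be the law of $(A_2,Y)$ at a history with baseline risk $v$, log odds ratio $\beta_2$ and treatment nuisance $\kappa_2$. Let $\pi_0(v)$ be its probability of $A_2=0$.

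The table $\bar T=\{T(v')+T(v'')\}/2$ has baseline risk
$$\bar v=\frac{\pi_0(v')v'+\pi_0(v'')v''}{\pi_0(v')+\pi_0(v'')}.$$
Denote its log odds ratio by $\bar\beta_2$.

We claim that $(\bar v,\bar\beta_2)\ne(v^\circ,\beta_2)$. If $\bar v=v^\circ$, then $\pi_0(v')=\pi_0(v'')$. The treated risk in $\bar T$ is then $\{\psi(v')+\psi(v'')\}/2$, where
$$\psi(v)=\frac{e^{\beta_2}v}{1-v+e^{\beta_2}v}.$$
This function is strictly convex or strictly concave. The treated risk therefore differs from $\psi(v^\circ)$, and so $\bar\beta_2\ne\beta_2$.

Let $L_2$ be uniform and independent of $A_1$. Divide $[0,1]$ into $N$ equal intervals and halve each. For $z\in\{0,1\}^N$, let $v_z$ equal $v'$ on one half of interval $i$ and $v''$ on the other, with the order set by $z_i$. Then $\int v_z=v^\circ$ for every $z$. We define laws $P_z$ and $\bar P$ in two cases.

*Case 1: $\bar\beta_2\ne\beta_2$.* Under $P_z$, use the table $T\{v_z(L_2)\}$ for both values of $A_1$. Under $\bar P$, use $\bar T$ for both. The effect parameters are $(0,\beta_2)$ and $(0,\bar\beta_2)$.

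*Case 2: $\bar\beta_2=\beta_2$, so that $\bar v\ne v^\circ$.* Under both laws, use $T(v')$ when $A_1=0$. When $A_1=1$, use $T\{v_z(L_2)\}$ under $P_z$ and $\bar T$ under $\bar P$. The first effect parameters are $\operatorname{logit}v^\circ-\operatorname{logit}v'$ and $\operatorname{logit}\bar v-\operatorname{logit}v'$.

In either case, all these laws satisfy (2), and $\beta(P_z)\ne\beta(\bar P)$. Neither $\beta(P_z)$ nor the value of $V_1$ under $P_z$ depends on $z$. Give $A_1$ the law prescribed by $\kappa_1$ under $P_z$, and use that same law under $\bar P$. Let $\omega$ be the outcome nuisance of $\bar P$. Then every $P_z$ and $\bar P$ belong to $\mathcal M(\omega,\kappa)$. Put $c=|\beta(P_z)-\beta(\bar P)|/2$. Neither $\omega$ nor $c$ depends on $N$ or $n$.

Let $\Pi_N=2^{-N}\sum_zP_z^n$. The sampled values of $(A_1,L_2)$ have the same law under $\Pi_N$ and $\bar P^n$. If the $n$ covariates fall in distinct intervals, the relevant coordinates of $z$ are independent, and the conditional laws of the remaining data coincide. Hence
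$$\operatorname{TV}(\Pi_N,\bar P^n)\le n^2/(2N).$$
No estimate lies within distance less than $c$ of both parameter values. Therefore
$$\Pi_N\{|\hat\beta-\beta(P_z)|\ge c\}+\bar P^n\{|\hat\beta-\beta(\bar P)|\ge c\}\ge1-\frac{n^2}{2N}.$$
Each term on the left is at most the supremum in the theorem. Letting $N\to\infty$ completes the proof. ∎
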